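\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\gh}{\mathbf{w}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ext}{{\textstyle\bigwedge^{\bullet}}}

\begin{document}

\title{A short proof of the comparison theorem\\ for the relative log de Rham-Witt complex}
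\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hirayama and Shiho that the relative log
de Rham-Witt complex of a log smooth saturated morphism computes relative log crystalline
cohomology. The proof rests on a closed formula which expresses the complex of a chart as a
direct sum of Koszul complexes, and it makes no use of basic Witt differentials.
It removes their condition on the base, and it applies to every log smooth $p$-saturated
morphism of fine log schemes on which $p$ is nilpotent.
\end{abstract}

\tableofcontents

\section*{Introduction}

The de Rham-Witt complex of Illusie \cite{Ill} is a canonical complex which computes the
crystalline cohomology of a smooth scheme over a perfect base of characteristic $p$.
Langer and Zink \cite{LZ} built a relative version which does the same over any base on which
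$p$ is nilpotent. Their proof goes through a normal form, in terms of basic Witt differentials,
for the elements of the complex of a polynomial ring. Matsuue \cite{Ma} extended their
construction to morphisms $f:(X,\cM)\to(Y,\cN)$ of fine log schemes. He defined a comparison morphism
\begin{equation}\label{eq:comp}
\mathbb{R}u_{m*}\cO_m \longrightarrow W_m\Lambda^\bullet_{(X,\cM)/(Y,\cN)}
\end{equation}
from the log crystalline complex of $(X,\cM)/W_m(Y,\cN)$, and showed that it is a
quasi-isomorphism for normal crossing divisors and for semistable log schemes.

Hirayama and Shiho \cite[Thm.~4.3.2]{HS} proved that \eqref{eq:comp} is a quasi-isomorphism
whenever $f$ is a log smooth saturated morphism of fs log schemes whose base satisfies a condition
$(\spadesuit)$. This condition asks that $(Y,\cN)$ be, \'etale locally, strict and smooth over
$\Spec(R[Q]/JR[Q],Q)$, where $Q$ is a stalk of $\cN/\cO_Y^*$ and $J$ is a radical ideal of $Q$.
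They extend the basic Witt differentials to Laurent polynomial rings, transport the result to
a monoid algebra $R[P]$ over $R$, then to $R[P]$ over $R[Q]$, and finally to the quotients by $J$.
As far as we know, theirs is the only proof in this generality. Over a perfect field one can
also use the theory of Hyodo and Kato \cite{HK} (see \cite[Appendix]{HS}), or Yao's logarithmic
version \cite{Y} of the theory of Bhatt, Lurie and Mathew \cite{BLM}.

We give here a much shorter proof of a stronger statement (Theorem \ref{thm:main}):
\emph{the morphism \eqref{eq:comp} is a quasi-isomorphism for every log smooth $p$-saturated
morphism of fine log schemes on which $p$ is nilpotent.}
Neither $(\spadesuit)$ nor the fs hypothesis is needed.

The main point is the following formula. Let $Q\subset P$ be a suitable chart of $f$ over
$Y=\Spec R$, and put $S=R\otimes_{\Z[Q]}\Z[P]$, $L=P^\gp/Q^\gp$ and $H=L\otimes_\Z\Zp$.
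Whatever the map $Q\to R$ may be, $S$ is graded by $L$, and so $W_m(S)$ is graded by $L[\frac1p]$.
We prove that
\begin{equation}\label{eq:formula}
W_m\Lambda^\bullet_{(S,P)/(R,Q)}\;\cong\;
\bigoplus_{x\in L[\frac1p]} W_m(S)_x\otimes \ext(H+\Zp x),
\qquad d(a\otimes\eta)=a\otimes x\wedge\eta .
\end{equation}
The summands with $x\in L$ make up the log de Rham complex of the standard lift of $S$.
If $x\notin L$, then $x$ is a member of a basis of the lattice $H+\Zp x$, so that its
summand is acyclic. The proof of \eqref{eq:formula} uses the universal property and
a one-line product rule. We do not use basic Witt differentials, the comparison theorem of
\cite{LZ}, or the Cartier isomorphism. From \cite{HS} we take only the construction of
\eqref{eq:comp}.

Several of the ideas are borrowed. The separation of integral and fractional weights, and the
idea of looking for the complex inside a de Rham complex with denominators, go back to Deligne's
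integral forms \cite[I.2]{Ill}. Weight decompositions are also used in \cite{LZ}, \cite{Ma},
\cite{HS}, \cite[Sec.~10]{BMS} and \cite{O}. The device of treating a torsion free base by ghost
components and then passing to a quotient comes from \cite[Prop.~2.17]{LZ}; see \cite{CD} and
\cite{Lu} for other descriptions by ghost components. The product rule is the computation
made for monomials in \cite[Prop.~2.2.5]{HS}. What we add is the use of the relative weights
$L[\frac1p]$ over an arbitrary pre-log ring, together with the lattices $H+\Zp x$, which take the
place of the normal form.

Section 1 collects the definitions and the facts that we quote. In Section 2 we choose charts,
establish \eqref{eq:formula} and deduce the comparison theorem.

We fix a prime $p$. Monoids are commutative and written additively, and $P^*$ is the group of
units of $P$. A pre-log ring $(S,P)$ is a commutative ring $S$ with a fine monoid $P$ and a
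homomorphism $P\to(S,\cdot)$, written $e\mapsto T^e$. We write $[s]$ for the Teichm\"uller lift and
$\gh_i$ for the $i$-th ghost component. An unadorned $\otimes$ is taken over $\Zp$.
For log schemes we follow \cite{Kato}.

\section{Preliminaries}

\subsection{Relative log de Rham-Witt complex}\label{ss:drw}

Let $(R,Q)\to(S,P)$ be a morphism of pre-log rings, where $R$ is a $\Zp$-algebra.
Then $W_m(R)$ is a $\Zp$-algebra as well.

\begin{definition}[{\cite[Def.~3.4]{Ma}}]\label{def:pro}
A log $F$-$V$-procomplex over $(S,P)/(R,Q)$, or \emph{procomplex} for short, consists of
the following data for $m\ge1$.
\begin{enumerate}[(1)]
\item Graded commutative $W_m(S)$-algebras $E_m=\bigoplus_{n\ge0}E_m^n$ in which elements of odd
degree have square zero, with $W_m(R)$-linear differentials $d$ satisfying the Leibniz rule.
\item Homomorphisms $\partial:P\to E_m^1$ which vanish on $Q$ and satisfy $d\partial e=0$ and
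$d[T^e]=[T^e]\partial e$.
\item Graded ring homomorphisms $\pi,F:E_{m+1}\to E_m$ and graded additive maps
$V:E_m\to E_{m+1}$, compatible with restriction, Frobenius and Verschiebung of Witt vectors.
\end{enumerate}
It is required that $\pi$ be compatible with $d,\partial,F,V$, and that
\[
FV=p,\qquad FdV=d,\qquad V(\omega\, F\eta)=V(\omega)\,\eta,\qquad F\partial=\partial,\qquad
Fd[s]=[s^{p-1}]\,d[s]\quad(s\in S).
\]
\end{definition}

Since $V(1)$ lies in $W_{m+1}(R)$, every procomplex satisfies
\begin{equation}\label{eq:Vd}
Vd\omega=V(FdV\omega)=V(1)\,dV\omega=d\bigl(V(1)\,V\omega\bigr)=dV(FV\omega)=p\,dV\omega .
\end{equation}

The relative log de Rham-Witt complex $\{W_m\Lambda^\bullet_{(S,P)/(R,Q)}\}_m$ is the initial
procomplex. By its construction, $W_m\Lambda^\bullet_{(S,P)/(R,Q)}$ is generated as a ring by the
elements $a$, $da$ and $\partial e$ with $a\in W_m(S)$ and $e\in P$ \cite[Sec.~3.4, Prop.~3.5]{Ma}.

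Suppose that $p$ is nilpotent in $R$. Then $p$ is nilpotent in $W_m(R)$, and the kernels of
$W_m(R)\to R$ and $W_m(S)\to S$ are nilpotent. If $S\to S'$ is \'etale, then $W_m(S')$ is the
\'etale $W_m(S)$-algebra lifting $S'$ \cite[Appendix]{LZ}, and the natural map of graded algebras
\begin{equation}\label{eq:etale}
W_m(S')\otimes_{W_m(S)}W_m\Lambda^\bullet_{(S,P)/(R,Q)}\longrightarrow
W_m\Lambda^\bullet_{(S',P)/(R,Q)}
\end{equation}
is bijective \cite[Prop.~3.7]{Ma}. The complex of \'etale sheaves
$W_m\Lambda^\bullet_{(X,\cM)/(Y,\cN)}$ is the one whose sections on affine charts are these
complexes \cite[Prop.-Def.~3.10]{Ma}.

\subsection{Comparison morphism}\label{ss:comp}

Let $(X,\cM)\to(Y,\cN)$ be a morphism of fine log schemes on which $p$ is nilpotent.
We write $\cO_m$ for the structure sheaf of the log crystalline topos of $(X,\cM)/W_m(Y,\cN)$, and
$u_m$ for the projection of this topos to $X_{\text{\'et}}$. The morphism \eqref{eq:comp} is
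constructed from local log Frobenius lifts in \cite[Sec.~6.2]{Ma} and, for non-affine $Y$, in
\cite[Sec.~1.3]{HS}. It does not depend on the lifts, and it commutes with \'etale localization
on $X$ and $Y$. So it is enough to recall its definition in the following case.

Let $(Y,\cN)=\Spec(R,Q)$ and $(X,\cM)=\Spec(S,P)$ with $S=R\otimes_{\Z[Q]}\Z[P]$, where
$Q\subset P$ and $P^\gp/Q^\gp$ has no $p$-torsion. The standard log Frobenius lift consists of the rings
\[
A_m=W_m(R)\otimes_{\Z[Q]}\Z[P],
\]
where $Q$ maps to $W_m(R)$ by Teichm\"uller lifts, the maps $A_{m+1}\to A_m$ given by
$\xi\otimes T^e\mapsto F\xi\otimes T^{pe}$, and the maps
\[
\delta_m:A_m\to W_m(S),\qquad \xi\otimes T^e\mapsto \xi\,[T^e].
\]
The log scheme $Z_m=\Spec(A_m,P)$ is a log smooth lift of $(X,\cM)$ to $W_m(Y,\cN)$, and
$d\log$ identifies its sheaf of relative log differentials with $\cO_{Z_m}\otimes_\Z(P^\gp/Q^\gp)$.

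Assume that $A_m$ is flat over $W_m(R)$. Then the divided powers of $W_m(R)$ extend to $A_m$,
so the log pd-envelope of $(X,\cM)$ in $Z_m$ is $Z_m$ itself. By \cite[Thm.~6.4]{Kato},
$\mathbb{R}u_{m*}\cO_m$ is therefore represented by the log de Rham complex of $Z_m$.
The morphism \eqref{eq:comp} is by definition the map of sheaves of differential graded algebras
\begin{equation}\label{eq:c}
c:\Lambda^\bullet_{Z_m/W_m(Y,\cN)}\longrightarrow W_m\Lambda^\bullet_{(X,\cM)/(Y,\cN)}
\end{equation}
on $X_{\text{\'et}}$ which is induced by $\delta_m$ and sends $d\log e$ to $\partial e$.

\section{Relative log de Rham-Witt complex of a chart}

We first isolate the two properties of a chart that the proof needs (Section \ref{ss:monoid}).
They imply that $A_m$ is exactly the part of $W_m(S)$ of integral weight (Section \ref{ss:witt}).
This leads to the formula \eqref{eq:formula} (Section \ref{ss:decomp}), from which we read off the
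comparison theorem (Section \ref{ss:iso}).

\subsection{Preliminaries on monoids}\label{ss:monoid}

\begin{definition}[{\cite[Def.~I.3.12, Def.~II.2.10]{Tsuji}}]\label{def:sat}
A homomorphism $\theta:Q\to P$ of integral monoids is \emph{$p$-saturated} if it satisfies the
following two conditions.
\begin{enumerate}[(i)]
\item If $z\in P$, $w\in Q^\gp$ and $z+\theta(w)\in P$, then there is $v\in Q$ with
$z-\theta(v)\in P$ and $w+v\in Q$.
\item If $z\in P^\gp$, $w\in Q^\gp$ and $pz+\theta(w)\in P$, then there is $v\in Q^\gp$ with
$z-\theta(v)\in P$ and $w+pv\in Q$.
\end{enumerate}
A morphism $(X,\cM)\to(Y,\cN)$ of fine log schemes is $p$-saturated if the maps that it induces
from the stalks of $\cN/\cO_Y^*$ to those of $\cM/\cO_X^*$ are. It is \emph{saturated} if it is
$\ell$-saturated for all primes $\ell$.
\end{definition}

Here (i) is the integrality of $\theta$ \cite[Prop.~4.1]{Kato}, and (ii) is the exactness of the
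relative Frobenius $P\oplus_{Q,p}Q\to P$, both written out in elements.

\begin{definition}\label{def:adm}
Let $Q\subset P$ be fine monoids and put $L=P^\gp/Q^\gp$. For $x\in L$, let $P_x$ be the fiber of
$P\to L$ over $x$. We call $Q\subset P$ \emph{admissible} if $L$ has no $p$-torsion and, for all $x\in L$,
\begin{enumerate}[(a)]
\item $P_x$ is empty or of the form $e+Q$;
\item $P_{px}=pP_x+Q$, where $pP_x=\{pe\,;\,e\in P_x\}$.
\end{enumerate}
\end{definition}

Property (a) is the reason for the flatness in \cite[Prop.~4.1]{Kato}, and (b) is a form of
\cite[Lem.~3.1.3]{HS}. We prove both directly.

\begin{prop}\label{prop:chart}
Let $f:(X,\cM)\to(Y,\cN)$ be a log smooth $p$-saturated morphism of fine log schemes on which $p$ is
nilpotent. Then, \'etale locally on $X$ and $Y$, we have $(Y,\cN)=\Spec(R,Q)$, and $f$ factors through
a strict \'etale morphism $(X,\cM)\to\Spec(R\otimes_{\Z[Q]}\Z[P],P)$ with $Q\subset P$ admissible.
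\end{prop}

\begin{proof}
We work near a geometric point $\sigma$ of $X$, with image $\tau$ in $Y$. By Kato's criterion
\cite[Thm.~3.5]{Kato}, we may assume that $Y=\Spec R$ and that $f$ has a chart $\theta:Q\to P$ with
the following properties: $X\to\Spec(R\otimes_{\Z[Q]}\Z[P])$ is \'etale, and the kernel $K$ and the
torsion part of the cokernel of $\theta^\gp$ are finite of order invertible on $X$, hence prime to $p$.

Invert those of the finitely many generators of $P$ and $Q$ which are invertible at $\sigma$ and
$\tau$, and shrink $X$ and $Y$ accordingly. This does not change $\theta^\gp$, and it replaces
$\Spec(R\otimes_{\Z[Q]}\Z[P])$ by an open subscheme. We now have
\[
P/P^*=(\cM/\cO_X^*)_\sigma,\qquad Q/Q^*=(\cN/\cO_Y^*)_\tau,\qquad \theta^{-1}(P^*)=Q^*.
\]
Whether an element of $P^\gp$ lies in $P$ depends only on its class modulo $P^*$, and likewise for $Q$.
Hence $\theta$ inherits (i) and (ii) from $Q/Q^*\to P/P^*$.

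For $w\in K$, apply (i) with $z=0$. The resulting $v$ lies in $\theta^{-1}(P^*)=Q^*$, so $w\in Q$.
Thus $K\subset Q^*$. The image of $w\in K$ in $R$ is a root of unity of order prime to $p$ whose value
at $\tau$ is $1$, so it equals $1$ near $\tau$. After shrinking, we may therefore replace $Q$ by $Q/K$
and assume that $Q\subset P$.

To prove (a), let $P_x$ be nonempty. As $\Z[P]$ is noetherian, there is $e\in P_x$ for which
$e+P$ is maximal. Let $e+w\in P_x$ with $w\in Q^\gp$. By (i), there is $v\in Q$ with
$e-v\in P_x$ and $w+v\in Q$. Maximality forces $v\in Q\cap P^*=Q^*$, and so $w\in Q$.

To prove (b), lift $x$ to $z\in P^\gp$. An element of $P_{px}$ has the form $pz+w$ with $w\in Q^\gp$,
and (ii) rewrites it as $p(z-v)+(w+pv)\in pP_x+Q$. The other inclusion is clear.
\end{proof}

\subsection{Weights of Witt vectors}\label{ss:witt}

From here until Proposition \ref{prop:local}, $Q\subset P$ is admissible, $(R,Q)$ is any pre-log ring
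with $R$ a $\Zp$-algebra, and $S=R\otimes_{\Z[Q]}\Z[P]$. We define $A_m$ and $\delta_m$ by the formulas of
Section \ref{ss:comp}. The decomposition of $P$ into the sets $P_x$ makes $S$ and $A_m$ into
$L$-graded rings. By (a), $A_m$ is free over $W_m(R)$.

We call the elements of $L[\frac1p]=L\otimes_\Z\Z[\frac1p]$ \emph{weights}, and those of the subgroup
$L$ \emph{integral} weights. For a weight $x$, let $u(x)$ be the least $u\ge0$ with $p^ux\in L$.
Put $S_x=0$ for $x\notin L$. For a homogeneous ideal $I\subset S$ (possibly $I=S$), let
$W_m(I)\subset W_m(S)$ be the ideal of vectors with components in $I$, and put
\[
W_m(I)_x=\{(a_0,\dots,a_{m-1})\,;\ a_i\in I_{p^ix}\text{ for all }i\}.
\]
The first two parts of the next lemma are well known.

\begin{lemma}\label{lem:witt}
\begin{enumerate}[(1)]
\item The $W_m(I)_x$ are subgroups, and $W_m(I)=\bigoplus_xW_m(I)_x$.
\item Weights add under multiplication. The maps $\pi$, $F$, $V$ and $\gh_i:W_m(S)\to S$ multiply
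weights by $1$, $p$, $p^{-1}$ and $p^i$, respectively.
\item $\delta_m$ is an isomorphism from $A_m$ onto $\bigoplus_{x\in L}W_m(S)_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the $i$-th components of two generic Witt vectors $a,b$ the degree $p^i$. Then $\gh_i$ is
homogeneous of degree $p^i$. Solving the ghost equations inductively, we see that the $i$-th component
of $a\pm b$ is homogeneous of degree $p^i$, that of $Fa$ is homogeneous of degree $p^{i+1}$, and that
of $ab$ is bihomogeneous of degree $(p^i,p^i)$. This gives (2) and shows that $W_m(I)_x$ is a subgroup.
The direct sum over $x$ of the exact sequences
\[
0\to W_{m-1}(I)_{px}\xrightarrow{V}W_m(I)_x\to I_x\to0
\]
maps to $0\to W_{m-1}(I)\to W_m(I)\to I\to0$. Since $p$ is bijective on $L[\frac1p]$,
(1) follows by induction on $m$.

Let $x\in L$. If $P_x$ is empty, then so are all $P_{p^ix}$ by (b), and $(A_m)_x=0=W_m(S)_x$.
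Otherwise $P_x=e+Q$, and $P_{p^ix}=p^ie+Q$ by (b). Thus $(A_m)_x$ is free over $W_m(R)$ on $T^e$, and
$S_{p^ix}$ is free over $R$ on $T^{p^ie}$. Now (3) follows from
\[
(\xi_0,\xi_1,\dots,\xi_{m-1})\,[T^e]=(\xi_0T^e,\xi_1T^{pe},\dots,\xi_{m-1}T^{p^{m-1}e}).\qedhere
\]
\end{proof}

\subsection{Decomposition into Koszul complexes}\label{ss:decomp}

Put $H=L\otimes_\Z\Zp$. This is a free $\Zp$-module of finite rank, and a lattice in
$H_\Q=L\otimes_\Z\Q$. We denote a weight and its image in $H_\Q$ by the same letter, and put
\[
H_x=H+\Zp x\subset H_\Q .
\]
This lattice depends only on the coset $x+L$. Inside the exterior algebra $\ext H_\Q$ over $\Q$, we have
$\ext H_x=\ext H+x\wedge\ext H$. If $x\notin L$, then $p^{u(x)}x$ is nonzero in $L/pL=H/pH$, so we can
choose a submodule $H'\subset H$ with
\begin{equation}\label{eq:split}
H=\Zp\,p^{u(x)}x\oplus H',\qquad H_x=\Zp\,x\oplus H'.
\end{equation}

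Let $E$ be any procomplex over $(S,P)/(R,Q)$. The map $\partial$ extends to a homomorphism of
$\Zp$-algebras $\partial:\ext H\to E_m$. By the axioms, right multiplication by $\partial\omega$
commutes with $d,\pi,F$ and $V$. For a homogeneous ideal $I\subset S$, let $E_m(I)$ be the additive
subgroup of $E_m$ generated by the elements
\[
a\,\partial\omega,\qquad da\,\partial\omega\qquad(a\in W_m(I),\ \omega\in\ext H).
\]

\begin{lemma}\label{lem:key}
\begin{enumerate}[(1)]
\item If $a\in W_m(S)_x$ and $u=u(x)$, then $p^u\,da=a\,\partial(p^ux)$ in $E_m$.
\item $E_m(S)$ is a subring of $E_m$, and $E_m(I)$ is an ideal of $E_m(S)$. The system $\{E_m(I)\}_m$
is stable under $d,\pi,F$ and $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $a\neq0$. If $u=0$, then $a=\xi[T^e]$ with $\xi\in W_m(R)$ and $e\in P_x$ by
Lemma \ref{lem:witt}(3), so $da=a\,\partial x$. In general, the first $u$ components of $a$ vanish.
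So $a=V^ua'$ with $a'$ of integral weight $p^ux$, and \eqref{eq:Vd} gives
$p^uda=V^uda'=V^u(a'\partial(p^ux))=a\,\partial(p^ux)$.

(2) Stability under $d$ and $\pi$ is clear, and stability under $V$ follows from \eqref{eq:Vd}.
For $F$, it suffices to consider $Fda$ with $a\in W_{m+1}(I)_x$. If $x\in L$, then $Fda=F(a)\,\partial x$
by (1). If $x\notin L$, then $a=Va'$ with $a'\in W_m(I)$, and $Fda=da'$.

It remains to treat products. Let $a\in W_m(S)_x$ and $b\in W_m(S)_y$ be nonzero, with one of them in
$W_m(I)$. Since $ab\in W_m(I)$ and $da\,db=d(a\,db)$, we only have to show that $a\,db\in E_m(I)$.
As $a\,db+b\,da=d(ab)$ lies in $E_m(I)$, we may interchange $a$ and $b$, and so assume that
$u(x)\ge u(y)=:u$. Write $a=V^ua'$ and $b=V^ub'$. Then $b'$ has integral weight $p^uy$, and by (1)
\[
a\,db=V^u(a'\,F^udV^ub')=V^u(a'\,db')=V^u(a'b')\,\partial(p^uy)\in E_m(I).\qedhere
\]
\end{proof}

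\begin{theorem}\label{thm:decomp}
There is a unique isomorphism of graded abelian groups
\[
\Phi:W_m\Lambda^\bullet_{(S,P)/(R,Q)}\xrightarrow{\ \cong\ }
C_m:=\bigoplus_{x\in L[\frac1p]}W_m(S)_x\otimes\ext H_x
\]
such that $\Phi(a\,\partial\omega)=a\otimes\omega$ and $\Phi(da\,\partial\omega)=a\otimes x\wedge\omega$
for $a\in W_m(S)_x$ and $\omega\in\ext H$. Under this isomorphism, for $\eta\in\ext H_x$ and
$b\in W_m(S)$ of integral weight, we have
\begin{equation}\label{eq:rules}
d(a\otimes\eta)=a\otimes x\wedge\eta,\qquad
(b\,\partial\omega)\cdot(a\otimes\eta)=ba\otimes\omega\wedge\eta .
\end{equation}
\end{theorem}

\begin{proof}
Extend $\Zp[Q]\to R$ to a surjection $\tilde R\to R$ from a polynomial ring $\tilde R$ over $\Zp[Q]$.
Then $\tilde S=\tilde R\otimes_{\Z[Q]}\Z[P]$ is torsion free, so the ghost map
$W_m(\tilde S)\to\tilde S^m$ is injective. We have $S=\tilde S/I$ for a homogeneous ideal $I$.
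The preceding lemmas apply to $\tilde S/\tilde R$ as well as to $S/R$.
\medskip

\noindent\textbf{Step 1.} \emph{A procomplex with denominators.}
On the graded algebra $D_m=W_m(\tilde S)\otimes\ext H_\Q$, define
\[
d(a\otimes\eta)=a\otimes x\wedge\eta\quad(a\in W_m(\tilde S)_x),\qquad
\partial e=1\otimes x\quad(e\in P_x),
\]
and let $\pi,F,V$ act on the first factor. We claim that $D$ is a procomplex over
$(\tilde S,P)/(\tilde R,Q)$. Clearly $d^2=0$. The Leibniz rule holds because weights add, and $d$ is
$W_m(\tilde R)$-linear because $W_m(\tilde R)$ has weight $0$. For $a$ of weight $x$, we have
$FdV(a\otimes\eta)=pa\otimes\frac xp\wedge\eta=d(a\otimes\eta)$. The other axioms are immediate, except for
the one on $Fd[s]$.

To check that one, consider the algebra homomorphisms $\gh_i=\gh_i\otimes1:D_m\to D_1$ for $0\le i<m$.
They are jointly injective, and they satisfy $\gh_iF=\gh_{i+1}$ and, by Lemma \ref{lem:witt}(2),
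$\gh_id=p^{-i}d\,\gh_i$. For $s\in\tilde S$ it follows that $\gh_i(d[s])=p^{-i}d(s^{p^i})=s^{p^i-1}ds$.
Hence $\gh_i$ sends both $Fd[s]$ and $[s^{p-1}]d[s]$ to $s^{p^{i+1}-1}ds$. This proves the claim.
\medskip

\noindent\textbf{Step 2.} \emph{Construction of $\Phi$.}
The group $W_m(\tilde S)$ is torsion free, and $\ext H_x=\ext H+x\wedge\ext H$ is a lattice in $\ext H_\Q$.
So the definition of $D_m(J)$ gives
\[
D_m(J)=\bigoplus_xW_m(J)_x\otimes\ext H_x\qquad(J=\tilde S\text{ or }I).
\]
Therefore $C_m=D_m(\tilde S)/D_m(I)$. By Lemma \ref{lem:key}(2), these quotients inherit the product and
the maps $d,\partial,\pi,F,V$, and \eqref{eq:rules} holds in them. Since $C_m^0=W_m(S)$ and the maps
$\tilde R\to R$ and $\tilde S\to S$ are surjective, $C$ is a procomplex over $(S,P)/(R,Q)$.
The universal property gives a morphism of procomplexes $\Phi$, which has the stated values.
\medskip

\noindent\textbf{Step 3.} \emph{$\Phi$ is bijective.}
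Define an additive map $\Psi:C_m\to W_m\Lambda^\bullet_{(S,P)/(R,Q)}$ on the summand of weight $x$ as
follows. If $x\in L$, put $\Psi(a\otimes\omega)=a\,\partial\omega$. If $x\notin L$, choose $H'$ as in
\eqref{eq:split} and put
\[
\Psi\bigl(a\otimes(\omega'+x\wedge\omega'')\bigr)=a\,\partial\omega'+da\,\partial\omega''
\qquad(\omega',\omega''\in\ext H').
\]
Then $\Phi\Psi=\mathrm{id}$, so it suffices to show that $\Psi$ is surjective.

By Lemma \ref{lem:key}(2), the elements $a\,\partial\omega$ and $da\,\partial\omega$, with $a\in W_m(S)_x$
and $x$ varying, span a subring of $W_m\Lambda^\bullet_{(S,P)/(R,Q)}$. It contains the generators
recalled in Section \ref{ss:drw}, so it is the whole ring. (This also proves the uniqueness of $\Phi$.)
These elements lie in the image of $\Psi$ by Lemma \ref{lem:key}(1). Indeed, if $x\in L$, then
$da\,\partial\omega=a\,\partial(x\wedge\omega)$. If $u=u(x)>0$, write
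$\omega=\omega'+p^ux\wedge\omega''$ with $\omega',\omega''\in\ext H'$. Then
$a\,\partial\omega=a\,\partial\omega'+p^uda\,\partial\omega''$, and applying $d$ gives
$da\,\partial\omega=da\,\partial\omega'$.
\end{proof}

\subsection{Comparison isomorphism}\label{ss:iso}

Since \eqref{eq:c} is a map of sheaves, we need to control its sections on all affine schemes \'etale over
$\Spec S$. A single contraction does this.

\begin{prop}\label{prop:local}
Let $Q\subset P$ be admissible and let $p$ be nilpotent in $R$. Then the map $c$ of \eqref{eq:c} is a
quasi-isomorphism.
\end{prop}

\begin{proof}
Let $S'$ be an \'etale $S$-algebra, and let $A'$ be the \'etale $A_m$-algebra lifting it.
It suffices to show that the map on sections over $\Spec S'$,
\[
c':A'\otimes\ext H\longrightarrow W_m\Lambda^\bullet_{(S',P)/(R,Q)},
\]
is a quasi-isomorphism. We have $W_m(S')=A'\otimes_{A_m}W_m(S)$, because both sides are \'etale lifts of
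$S'$ to $W_m(S)$. For a coset $\gamma=x+L$ in $L[\frac1p]$, put $H_\gamma=H_x$ and
$N_\gamma=A'\otimes_{A_m}\bigoplus_{y\in\gamma}W_m(S)_y$. By \eqref{eq:etale} and
Theorem \ref{thm:decomp},
\[
W_m\Lambda^\bullet_{(S',P)/(R,Q)}=A'\otimes_{A_m}C_m=\bigoplus_\gamma N_\gamma\otimes\ext H_\gamma .
\]
By Lemma \ref{lem:witt}(3), $c'$ is an isomorphism onto the summand with $\gamma=L$.

Let $b\in A'$, and write $db=\sum_jb_j\otimes\ell_j$ with $b_j\in A'$ and $\ell_j\in H$.
For $a\in W_m(S)_y$ with $y\in\gamma$, and $\eta\in\ext H_\gamma$, the Leibniz rule and \eqref{eq:rules} give
\begin{equation}\label{eq:d}
d(b\otimes a\otimes\eta)=b\otimes a\otimes y\wedge\eta+\sum_jb_j\otimes a\otimes\ell_j\wedge\eta .
\end{equation}
So each summand is a subcomplex, and we must show that it is acyclic when $\gamma=x+L$ with $x\notin L$.

By \eqref{eq:split}, there is a linear form $\lambda:H_\gamma\to\Zp$ with $\lambda(x)=1$ and
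$\lambda(H)\subset p\Zp$. Let $\iota$ be the contraction with $\lambda$ on $\ext H_\gamma$, so that
$\iota(\ell\wedge\eta)+\ell\wedge\iota(\eta)=\lambda(\ell)\eta$ for $\ell\in H_\gamma$.
Put $h=1\otimes\iota$ on $N_\gamma\otimes\ext H_\gamma$. Then \eqref{eq:d} gives
\[
(dh+hd)(b\otimes a\otimes\eta)=\Bigl(\lambda(y)\,b+\sum_j\lambda(\ell_j)\,b_j\Bigr)\otimes a\otimes\eta .
\]
Here $\lambda(y)\equiv1$ and $\lambda(\ell_j)\equiv0$ modulo $p$. So the values of the endomorphism
$1-(dh+hd)$ are divisible by $p$. As $p$ is nilpotent in $A'$, this endomorphism is nilpotent.
It also induces the identity on cohomology, so the cohomology is zero.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f:(X,\cM)\to(Y,\cN)$ be a log smooth $p$-saturated morphism of fine log schemes on which $p$ is
nilpotent. Then, for every $m\ge1$, the comparison morphism
\[
\mathbb{R}u_{m*}\cO_m\longrightarrow W_m\Lambda^\bullet_{(X,\cM)/(Y,\cN)}
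\]
is a quasi-isomorphism.
\end{theorem}

\begin{proof}
The comparison morphism commutes with \'etale localization. By Proposition \ref{prop:chart}, we may
therefore assume that $f$ is $\Spec(R\otimes_{\Z[Q]}\Z[P],P)\to\Spec(R,Q)$ with $Q\subset P$ admissible.
Then $A_m$ is free over $W_m(R)$, so the comparison morphism is the map \eqref{eq:c}, and
Proposition \ref{prop:local} applies.
\end{proof}

\begin{rem}
\begin{enumerate}[(1)]
\item A saturated morphism is $p$-saturated, and an fs log scheme is fine. So Theorem \ref{thm:main}
contains \cite[Thm.~4.3.2]{HS}, and it shows that $(\spadesuit)$ can be omitted there.
\item When $Y$ is the spectrum of a perfect field, we recover \cite[Cor.~A.2]{HS}, which is deduced there
from the theorem of Hyodo and Kato. When the log structures are trivial, we obtain a proof of the
comparison theorem of Langer and Zink \cite[Thm.~3.5]{LZ} without basic Witt differentials.
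\end{enumerate}
\end{rem}

\end{document}
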